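\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\dd{{\rm d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Quantum Quasi-neutral Limits via Conservation Laws]{Quantum Quasi-neutral Limits\\ via Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Ben-Porat, Chen, and Yuan that derive the isothermal Euler equations from the Schr\"odinger-Poisson-Boltzmann system and from its one-dimensional $N$-body counterpart. Both limits follow from one identity, obtained by testing the local conservation laws of mass and momentum against the limit solution. The $N$-body problem needs neither a renormalization nor Serfaty's commutator estimates. Its stability estimate is uniform in $N$, so that the logarithmic restriction on the quasi-neutral parameter $\ve$ disappears. In the 1-body problem the error is $O(\ve+\hbar^2)$. The original stability estimates contain no error term in $\hbar$, and we show by an example that such a term is necessary. A brief proof of well-posedness is included.
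\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the passage from quantum models of ion dynamics to compressible fluid equations. The first model is the \textit{Schr\"odinger-Poisson-Boltzmann system} on $\T^d=\mathbb{R}^d/\mathbb{Z}^d$:
\begin{equation}\label{SPB}
\begin{cases}
i\hbar\partial_t\psi=-\frac{\hbar^2}{2}\Delta\psi+V\psi,\\[1mm]
-\ve\Delta V=|\psi|^2-e^{V},\\[1mm]
\psi|_{t=0}=\psi^{\rm in},\qquad \|\psi^{\rm in}\|_2=1.
\end{cases}
\end{equation}
We suppress the dependence on the small parameters $\ve,\hbar>0$. Integrals without a domain are over $\T^d$. The ion density, the current, and the electron density are
\[
n:=|\psi|^2,\qquad J:=\hbar\,{\rm Im}(\overline\psi\nabla\psi),\qquad m:=e^V.
\]
Both $n$ and $m$ are probability densities. The following version of \cite[Theorem 1.1]{BCY} supplies the solutions. It is proved in \S\ref{sec:wp}.

\begin{thm}\label{thm:wp}
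Let $d\le3$ and $\psi^{\rm in}\in H^2(\T^d)$. Then \eqref{SPB} has a unique solution
\[
\psi\in C([0,\infty);H^2)\cap C^1([0,\infty);L^2),\qquad V\in C^1([0,\infty);H^2).
\]
If $\psi^{\rm in}\in H^4$, then $\psi\in C^1([0,\infty);H^2)$.
\end{thm}

Ben-Porat, Chen, and Yuan \cite{BCY} studied the limit $\ve+\hbar\to0$, which leads to the isothermal Euler equations:
\begin{equation}\label{Euler}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho=0.
\end{cases}
\end{equation}
Throughout, $(\rho,u)$ is a solution of \eqref{Euler} such that
\begin{equation}\label{class}
(\rho,u)\in C^1([0,T]\times\T^d),\qquad \rho>0,\qquad \int\rho=1.
\end{equation}
The $H^s$ solutions considered in \cite{BCY}, with $s>\frac d2+1$, satisfy \eqref{class} on every compact interval of existence; see \cite{Majda} for their construction. The \textit{total energy} and the \textit{modulated energy} of \cite{BCY} are
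\begin{align*}
\F&:=\frac{\hbar^2}2\int|\nabla\psi|^2+\frac\ve2\int|\nabla V|^2+\int m\log m,\\
\E&:=\frac12\int|(i\hbar\nabla+u)\psi|^2+\frac\ve2\int|\nabla V|^2+\int m\log\frac m\rho .
\end{align*}
The main theorem is the following form of \cite[Theorem 1.2]{BCY}.

\begin{thm}\label{thm:one}
Let $d\in\{2,3\}$, let $\psi$ be as in {\rm Theorem \ref{thm:wp}}, and let $u\in C([0,T];H^s)$ with $s>\frac d2+1$. Fix $p>d$ such that $H^{s-2}\subset L^p$. Then
\begin{equation}\label{est1}
\E(t)\le e^{Ct}\Big(\sqrt{\E(0)+\hbar^2}+C\sqrt\ve\Big)^2\qquad\text{for all }t\in[0,T],
\end{equation}
where $C$ depends only on $d$, $p$, $\|\nabla u\|_{L^\infty_{t,x}}$, $\|\nabla\log\rho\|_{L^\infty_tL^2_x}$, and $\|\nabla\dv u\|_{L^\infty_tL^p_x}$.

In particular, if $\E(0)\to0$ as $\ve+\hbar\to0$, then $\sup_{[0,T]}\E\to0$, and $(n,J)\rightharpoonup(\rho,\rho u)$ narrowly, uniformly on $[0,T]$.
\end{thm}

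The estimate stated in \cite{BCY} is $\E(t)\le e^{Ct}(\E(0)+\sqrt\ve)$, under the extra assumption $\F(0)\le\F_0$.\footnote{Statements and numbering refer to the arXiv text of \cite{BCY}. We have not compared it with the journal version.} \textit{That inequality is false without an error term in $\hbar$}; a counterexample is given in \S\ref{sec:data}. Expanding \eqref{est1} gives
\[
\E(t)\le e^{Ct}\big(\E(0)+\hbar^2+\kappa\sqrt\ve\big),\qquad \kappa:=2C\sqrt{\E(0)+\hbar^2}+C^2\sqrt\ve .
\]
The term $\hbar^2$ has the optimal order, and it is the only reason for taking $p>d$ instead of $p=2$. The factor $\kappa$ is bounded when $\F(0)\le\F_0$, since $\E(0)\le2\F(0)+\|u(0)\|_\infty^2+\|\log\rho(0)\|_\infty$. (The argument of \cite{BCY} also leaves a constant in front of $\sqrt\ve$.) For well-prepared data $\kappa$ tends to zero, and the error $\sqrt\ve$ improves to $O(\ve+\hbar^2)$.

\smallskip
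The second model describes $N$ ions in dimension $d=1$. For $X=(x_1,\dots,x_N)\in\T^N$, let $\mu_X:=\frac1N\sum_j\delta_{x_j}$, and define $V_X$, $m_X$, and $W$ by
\begin{equation}\label{PBN}
-\ve V_X''=\mu_X-m_X,\qquad m_X=e^{V_X},\qquad W(X):=\frac\ve2\int|V_X'|^2+\int m_X\log m_X .
\end{equation}
The Hamiltonian and the solution of the von Neumann equation are
\[
\mathscr H_N:=-\frac{\hbar^2}2\Delta_X+NW(X),\qquad R(t):=e^{-it\mathscr H_N/\hbar}R^{\rm in}e^{it\mathscr H_N/\hbar}.
\]
Here $R^{\rm in}$ is a density operator on $L^2(\T^N)$ that commutes with permutations of the variables. Let $\rho_N(t,X)$ be the density of $R(t)$, and write $\langle f\rangle:=\int_{\T^N}f(X)\rho_N(t,X)\,\dd X$. The modulated energy is
\[
\E_N:=\frac1{2N}\sum_{j=1}^N\tr\big((i\hbar\partial_{x_j}+u(t,x_j))^2R(t)\big)+\Big\langle\frac\ve2\int|V_X'|^2+\int m_X\log\frac{m_X}\rho\Big\rangle,
\]
and the total energy is $\F_N:=\frac1N\tr(\mathscr H_NR(t))$. These are the objects of \cite{BCY}, where they are written with the Green function $K$. Indeed, $\ve V_X-K\star(\mu_X-m_X)$ is constant, so that
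\[
\frac1{2\ve}\iint K(x-y)(\mu_X-m_X)^{\otimes2}(\dd x\,\dd y)=\frac\ve2\int|V_X'|^2 .
\]

\begin{thm}\label{thm:N}
Let $d=1$, $\ve,\hbar\in(0,1]$, $N\ge1$, and $\tr(\Delta_X^2R^{\rm in})<\infty$. Then
\begin{equation}\label{estN}
\E_N(t)\le e^{Ct}\Big(\E_N(0)+C\big(1+\sqrt{\E_N(0)}\big)(\sqrt\ve+\hbar)\Big)\qquad\text{for all }t\in[0,T],
\end{equation}
where $C$ depends only on $\|\partial_xu\|_{L^\infty_{t,x}}$ and $\|\partial_x\log\rho\|_{L^\infty_{t,x}}$. If $u\in C([0,T];H^2)$, then $\E_N$ also satisfies \eqref{est1}, with $p=2$.

In particular, if $\E_N(0)\to0$ and $\ve+\hbar\to0$, then $\sup_{[0,T]}\E_N\to0$, and the density and current of the first marginal of $R(t)$ converge narrowly to $(\rho,\rho u)$, uniformly on $[0,T]$.
\end{thm}

In \cite[Theorem 1.3]{BCY}, the error is $\sqrt\ve+N^{-\lambda}+e^{1/\ve}/(\ve N^2)$, and convergence requires the last term to vanish. Theorem \ref{thm:N} has no such condition, and well-prepared data exist as soon as $\ve N\to\infty$. Here too a term in $\hbar$ has to be added.

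\smallskip
The proof starts from the expansion
\begin{equation}\label{expand}
\E=\F+\int\Big(\frac12n|u|^2-J\cdot u-m\log\rho\Big).
\end{equation}
We replace $m$ by $n$ in the last term, at a cost $O(\sqrt{\ve\E})$. The result is a conserved quantity plus a \textit{linear} functional of $(n,J)$, so its derivative can be read off from the local conservation laws. This replaces the operator calculus of \cite{BCY}, as well as the integration by parts in time and the uniform energy bound used there. In the $N$-body problem, $W$ is the maximum of a concave functional. Moving the maximizer along with the particles shows that the same conservation laws hold exactly, for every $N$. Thus no second computation is needed, and the functional inequalities of Serfaty \cite{Serfaty} are not used.

\smallskip
We now place the argument among earlier works. Testing conservation laws against the entropy variables, here $(\log\rho-\frac12|u|^2,u)$, is the relative entropy method of Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna}. Giesselmann-Lattanzio-Tzavaras \cite{GLT} developed it, through stress tensors, for Euler-Poisson and quantum fluids. Brenier \cite{Brenier} introduced the modulated energy for quasi-neutral limits, and $\E$ is the quantum version of the functional of Han-Kwan \cite{HK} for massless electrons. Our modified functional differs from $\E$ by the boundary term of the integration by parts in time in \cite{BCY}. Up to $\frac\ve2\|\nabla\log\rho\|_2^2$, its potential part has the form used by Choi-Koo-Song \cite{CKS} for the ionic Euler-Poisson system. For Schr\"odinger equations, modulated energies were used by Puel \cite{Puel}, Zhang \cite{Zhang}, J\"ungel-Wang \cite{JW}, and Alazard-Carles \cite{AC}, where errors of order $\hbar^2$ are familiar. The $N$-body versions are due to Golse-Paul \cite{GP} and Rosenzweig \cite{Rosenzweig}. Allowing test functions that do not solve the limit system follows the dissipative solutions of Lions \cite{Lions}. These ideas are not ours. What we add is their arrangement into a single identity for both models, the variational computation of the $N$-body force, and the corrected estimates.

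Section \ref{sec:one} contains the whole proof of Theorem \ref{thm:one}, and Section \ref{sec:N} deduces Theorem \ref{thm:N} from the same identity. Initial data and the counterexample are treated in Section \ref{sec:data}, and well-posedness in Section \ref{sec:wp}.

\section{The 1-Body Semi-Classical Limit}\label{sec:one}
Introduce the kinetic and electric stress tensors
\[
S:=\hbar^2\,{\rm Re}(\nabla\overline\psi\otimes\nabla\psi),\qquad
\Sigma:=\frac\ve2|\nabla V|^2I-\ve\nabla V\otimes\nabla V .
\]
For a vector field $w$, let $S_w:=S-J\otimes w-w\otimes J+n\,w\otimes w$. We first recall the conservation laws.

\begin{lem}\label{lem:laws}
The energy $\F$ is constant and, in the sense of distributions,
\begin{equation}\label{laws}
\begin{cases}
\partial_tn+\dv J=0,\\[1mm]
\partial_tJ+\dv(S+\Sigma)+\nabla m=\frac{\hbar^2}4\nabla\Delta n,\\[1mm]
n-m=-\ve\Delta V.
\end{cases}
\end{equation}
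\end{lem}

\begin{proof}
The first equation is the imaginary part of the Schr\"odinger equation multiplied by $\overline\psi$. For the second, let $b$ be a smooth vector field. The operator $D:=b\cdot\nabla+\frac12\dv b$ is skew-symmetric, and $\int J\cdot b=-i\hbar\int\overline\psi D\psi$. Hence
\begin{align}
\frac{\dd}{\dd t}\int J\cdot b
&=\hbar^2\,{\rm Re}\int\nabla\overline\psi\cdot\nabla D\psi+2\,{\rm Re}\int V\overline\psi D\psi\notag\\
&=\int\Big(\nabla b:S+\frac{\hbar^2}4\nabla n\cdot\nabla\dv b-n\,b\cdot\nabla V\Big),\label{mom}
\end{align}
where the term $\frac{\hbar^2}2\dv(|\nabla\psi|^2b)$ has integrated to zero. It remains to note that
\[
n\nabla V=(m-\ve\Delta V)\nabla V=\nabla m+\dv\Sigma .
\]
Finally, the two equations in \eqref{SPB} and $\int m=1$ give
\[
\frac{\dd}{\dd t}\frac{\hbar^2}2\int|\nabla\psi|^2=-\int V\partial_tn,\qquad
\frac{\dd}{\dd t}\int\Big(\frac\ve2|\nabla V|^2+mV\Big)=\int V\partial_t(m-\ve\Delta V)=\int V\partial_tn .\qedhere
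\]
\end{proof}

For a function $\phi$ and a vector field $w$, define
\[
\cH[\phi,w]:=\F+\int\Big(\frac12n|w|^2-J\cdot w-n\phi+e^\phi-1\Big)
\]
and the residuals
\[
q:=\partial_t\phi+w\cdot\nabla\phi+\dv w,\qquad r:=\partial_tw+w\cdot\nabla w+\nabla\phi .
\]
System \eqref{Euler} says that $q=0$ and $r=0$ for $(\phi,w)=(\log\rho,u)$. The next lemma is the key identity.

\begin{lem}\label{lem:id}
Let $(\phi,w)\in C^1([0,T]\times\T^d)$ and $w\in C([0,T];H^2)$. Then $\cH[\phi,w]$ is Lipschitz in time, and
\begin{align}
\frac{\dd}{\dd t}\cH[\phi,w]={}&-\int\nabla w:(S_w+\Sigma)+\int\Big(\ve\nabla V-\frac{\hbar^2}4\nabla n\Big)\cdot\nabla\dv w\notag\\
&-\int(J-nw)\cdot r-\int(n-e^\phi)\,q .\label{id}
\end{align}
\end{lem}

\begin{proof}
The fields $n,J,m,S,\Sigma$ belong to $L^\infty_tL^1_x$, and $\nabla n,\nabla V$ belong to $L^\infty_tL^2_x$. After mollifying $(\phi,w)$ in $x$, we may therefore pass to the limit in the time-integrated identity. So assume that $(\phi,w)$ is smooth in $x$. Testing the first two equations of \eqref{laws} with $\frac12|w|^2-\phi$ and $-w$ gives
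\begin{align*}
\frac{\dd}{\dd t}\cH={}&\int\Big(J\cdot\nabla\big(\tfrac12|w|^2-\phi\big)-\nabla w:(S+\Sigma)-m\dv w-\frac{\hbar^2}4\nabla n\cdot\nabla\dv w\Big)\\
&-\int\Big((J-nw)\cdot\partial_tw+(n-e^\phi)\partial_t\phi\Big).
\end{align*}
Insert the two pointwise identities
\begin{gather*}
\nabla w:S=\nabla w:S_w+J\cdot\nabla\big(\tfrac12|w|^2\big)+(J-nw)\cdot(w\cdot\nabla w),\\
n\,w\cdot\nabla\phi+m\dv w+(n-e^\phi)\partial_t\phi=(n-e^\phi)q-(n-m)\dv w+\dv(e^\phi w).
\end{gather*}
Since $\int(n-m)\dv w=\ve\int\nabla V\cdot\nabla\dv w$, we obtain \eqref{id}.
\end{proof}

We use Gr\"onwall's inequality in the following form.

\begin{lem}\label{lem:gr}
Let $E\ge0$, let $H$ be Lipschitz on $[0,T]$, and let $\alpha,\beta,c\ge0$ be constants such that
\[
E(0)\le\beta^2,\qquad |H-E|\le2\alpha\sqrt E+\alpha^2,\qquad H'\le c(E+\alpha^2+\beta^2).
\]
Then $E(t)\le e^{4ct}(\beta+3\alpha)^2$.
\end{lem}

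\begin{proof}
The function $Y:=H+2\alpha^2$ satisfies $(\sqrt E-\alpha)^2\le Y\le(\sqrt E+2\alpha)^2$. With $B:=\beta+2\alpha$, it follows that $Y(0)\le B^2$ and $Y'\le2c(Y+B^2)$. Thus $Y(t)\le(2e^{2ct}-1)B^2\le e^{4ct}B^2$, and we conclude from $\sqrt E\le\sqrt Y+\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
There are three steps.

\smallskip
\textbf{1}. \textit{Quantities controlled by $\E$}. Let $\xi:=(-i\hbar\nabla-u)\psi$. Then
\begin{equation}\label{xi}
S_u={\rm Re}(\overline\xi\otimes\xi),\qquad \overline\psi\,\xi=J-nu-\frac{i\hbar}2\nabla n ,
\end{equation}
so that $|J-nu|\le\sqrt n\,|\xi|$ and $\hbar|\nabla\sqrt n|\le|\xi|$. Recall also the Csisz\'ar-Kullback-Pinsker inequality $\|m-\rho\|_1^2\le2\int m\log(m/\rho)$ for probability densities (see \cite{Villani}). Together, these give
\begin{equation}\label{coer}
\begin{gathered}
\int(|S_u|+|\Sigma|)\le C\E,\\
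\max\big\{\|J-nu\|_1,\ \hbar\|\nabla\sqrt n\|_2,\ \sqrt\ve\,\|\nabla V\|_2,\ \|m-\rho\|_1\big\}\le\sqrt{2\E}.
\end{gathered}
\end{equation}
Since $n-\rho=m-\rho-\ve\Delta V$, every $g\in C^1(\T^d)$ satisfies
\begin{equation}\label{weak}
\Big|\int(n-\rho)g\Big|\le\sqrt{2\E}\,\big(\|g\|_\infty+\sqrt\ve\,\|\nabla g\|_2\big).
\end{equation}

\textbf{2}. \textit{The stability estimate}. Let $\cH:=\cH[\log\rho,u]$. By \eqref{expand} and \eqref{coer},
\begin{equation}\label{close}
|\cH-\E|=\Big|\ve\int\nabla V\cdot\nabla\log\rho\Big|\le C\sqrt{\ve\E}.
\end{equation}
In \eqref{id}, the residuals vanish. By \eqref{coer}, the first integral and the term containing $\ve\nabla V$ are bounded by $C(\E+\ve)$. For the remaining term, let $\frac1{\sigma}=\frac12-\frac1p$. Then $H^1\subset L^\sigma$, because $p>d$. Hence
\begin{align*}
\hbar^2\Big|\int\nabla n\cdot\nabla\dv u\Big|
&\le2\hbar^2\|\nabla\sqrt n\|_2\|\sqrt n\|_\sigma\|\nabla\dv u\|_p\\
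&\le C\hbar^2\|\nabla\sqrt n\|_2\big(1+\|\nabla\sqrt n\|_2\big)\le C(\E+\hbar^2).
\end{align*}
Thus $\cH'\le C(\E+\ve+\hbar^2)$. Lemma \ref{lem:gr}, with $\alpha=C\sqrt\ve$ and $\beta^2=\E(0)+\hbar^2$, gives \eqref{est1}.

\smallskip
\textbf{3}. \textit{Convergence}. Suppose that $\E(0)\to0$, so that $\sup_{[0,T]}\E\to0$. Write
\[
J-\rho u=(J-nu)+(n-\rho)u.
\]
By \eqref{coer} and \eqref{weak}, $(n,J)\to(\rho,\rho u)$ against $C^1$ test functions, uniformly on $[0,T]$. As $n$ and $J$ are bounded in $L^1$, this extends to continuous test functions.
\end{proof}

\section{The N-Body Problem}\label{sec:N}
In this section $d=1$. Lemma \ref{lem:PB} below provides the solution $V_X\in H^1(\T)$ of \eqref{PBN}. It is a critical point, hence the maximizer, of the concave functional
\begin{equation}\label{A}
\mathcal A_\mu(v):=\int v\,\dd\mu-\frac\ve2\int|\nabla v|^2-\int(e^v-1)
\end{equation}
with $\mu=\mu_X$. Testing \eqref{PBN} with $V_X$ identifies the maximal value:
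\begin{equation}\label{max}
W(X)=\mathcal A_{\mu_X}(V_X)=\max_{v\in H^1}\mathcal A_{\mu_X}(v).
\end{equation}
This formula yields the force without any differentiation of $V_X$ in $X$.

\begin{lem}\label{lem:force}
The map $X\mapsto V_X\in H^1$ is continuous, and $W$ is Lipschitz. For almost every $X$ and all smooth $b$,
\begin{equation}\label{force}
\sum_{j=1}^Nb(x_j)\,\partial_{x_j}W(X)=\int\Big(\frac\ve2|V_X'|^2-m_X\Big)b' .
\end{equation}
\end{lem}

\begin{proof}
Let $f:=V_X-V_Y$. Testing the difference of the equations with $f$ gives
\[
\ve\|f'\|_2^2\le\int f\,\dd(\mu_X-\mu_Y)\le\|f'\|_2\max_j|x_j-y_j|^{1/2}.
\]
Moreover, $f$ vanishes somewhere, because $\int m_X=\int m_Y$. This proves the continuity. Next, $\ve V_X'$ is the mean-zero primitive of a difference of two probability measures, so $|\ve V_X'|\le1$. By \eqref{max},
\[
W(X)-W(Y)\le\int V_X\,\dd(\mu_X-\mu_Y)\le\frac1{\ve N}\sum_j|x_j-y_j| .
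\]

By Rademacher's theorem, $W$ is differentiable at almost every $X$. Fix such a point. For small $|\tau|$, let $X^\tau:=(x_j+\tau b(x_j))_{j}$, and use $v=V_X\circ({\rm id}+\tau b)^{-1}$ in formula \eqref{max} for $W(X^\tau)$. A change of variables gives
\[
W(X^\tau)\ge\int V_X\,\dd\mu_X-\frac\ve2\int\frac{|V_X'|^2}{1+\tau b'}-\int(1+\tau b')m_X+1,
\]
with equality at $\tau=0$. Both sides are differentiable at $\tau=0$, so their derivatives there agree. This is \eqref{force}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
We again proceed in three steps.

\smallskip
\textbf{1}. \textit{The conservation laws}. Since $W$ is bounded, $\mathscr H_N$ is self-adjoint on $H^2(\T^N)$, and $\F_N$ is constant. Diagonalizing $R^{\rm in}$, we write $R(t)=\sum_k\lambda_k|\Psi_k(t)\rangle\langle\Psi_k(t)|$. Each $\Psi_k\in C_tH^2\cap C^1_tL^2$ solves the Schr\"odinger equation with potential $NW$, and $\sum_k\lambda_k\sup_t\|\Psi_k(t)\|_{H^2}^2<\infty$. Define
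\[
(n,J,S)(t,x_1):=\sum_k\lambda_k\int_{\T^{N-1}}\Big(|\Psi_k|^2,\ \hbar\,{\rm Im}(\overline{\Psi}_k\partial_{x_1}\Psi_k),\ \hbar^2|\partial_{x_1}\Psi_k|^2\Big)\dd x_2\cdots\dd x_N .
\]
Then $n$ and $J$ are the density and current of the first marginal. By symmetry, any $x_j$ may replace $x_1$ in this definition. Put also
\[
V:=\langle V_X\rangle,\qquad m:=\langle m_X\rangle,\qquad \Sigma:=-\frac\ve2\big\langle|V_X'|^2\big\rangle .
\]

These fields satisfy \eqref{laws}. The first equation is the continuity equation on $\T^N$, integrated in $x_2,\dots,x_N$. The third is the average of \eqref{PBN}, since $\langle\mu_X\rangle=n$. For the second, note that the derivation of \eqref{mom} is valid in any dimension for a real Lipschitz potential. Apply it to each $\Psi_k$, with the vector field $\frac1N(b(x_1),\dots,b(x_N))$, and sum with the weights $\lambda_k$. By \eqref{force},
\begin{align*}
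\frac{\dd}{\dd t}\int Jb&=\int\Big(Sb'+\frac{\hbar^2}4\partial_xn\,b''\Big)-\Big\langle\sum_jb(x_j)\partial_{x_j}W\Big\rangle\\
&=\int\Big((S+\Sigma+m)b'+\frac{\hbar^2}4\partial_xn\,b''\Big).
\end{align*}

\textbf{2}. \textit{Reduction to {\rm\S\ref{sec:one}}}. The expansion \eqref{expand} holds for $\E_N$ and $\F_N$. Apply \eqref{xi} to each $\Psi_k$ in the variable $x_1$. The Cauchy-Schwarz inequality then gives
\[
S_u\ge0,\qquad (J-nu)^2+\frac{\hbar^2}4(\partial_xn)^2\le nS_u .
\]
Together with Jensen's inequality for $\langle\cdot\rangle$, this proves \eqref{coer}, and hence \eqref{weak} and \eqref{close}, for $\E_N$. In particular, $\sqrt n$ is bounded in $H^1(\T)\subset L^\infty$, so $\partial_xn\in L^\infty_tL^2_x$.

The proof of Lemma \ref{lem:id} uses only \eqref{laws}, the conservation of energy, and the integrability listed there. It does not use the relation $m=e^V$. So \eqref{id} holds, with $\F_N$ in the definition of $\cH$. If $u\in C([0,T];H^2)$, Step 2 of the proof of Theorem \ref{thm:one} now applies with $p=2$ and $\sigma=\infty$, and gives \eqref{est1}. Step 3 of that proof gives the convergence as soon as $\sup_{[0,T]}\E_N\to0$.

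\smallskip
\textbf{3}. \textit{Solutions that are only $C^1$}. It remains to prove \eqref{estN}, which we do by inserting a mollified solution into \eqref{id}. Set
\[
\eta:=\sqrt\ve+\hbar,\qquad \beta:=\sqrt{\E_N(0)+\eta},\qquad \delta:=\eta/\beta\le\sqrt\eta\le\sqrt2 .
\]
Let $\chi_\delta$ be a standard mollifier on $\mathbb R$, and take $(\phi,w):=\chi_\delta\star(\log\rho,u)$. By \eqref{Euler},
\[
(q,r)(x)=\int_{\mathbb R}\chi_\delta(x-y)\big(w(x)-u(y)\big)\,\partial_y(\log\rho,u)(y)\,\dd y .
\]
In this integral, $|w(x)-u(y)|\le C\delta$. With $h:=\phi-\log\rho$, we therefore have
\[
|w-u|+|h|+|q|+|r|\le C\delta,\qquad |\partial_xw|+|\partial_xh|+|\partial_xq|\le C,\qquad |\partial_x^2w|\le C/\delta .
\]
A direct expansion gives
\[
\cH[\phi,w]-\cH[\log\rho,u]=\int\Big(\frac n2(w-u)^2-(J-nu)(w-u)-(n-\rho)h+\rho(e^h-1-h)\Big).
\]
By \eqref{coer}--\eqref{close}, it follows that
\[
\big|\cH[\phi,w]-\E_N\big|\le C(\delta+\sqrt\ve)\sqrt{\E_N}+C\delta^2 .
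\]
By \eqref{coer} and \eqref{weak}, the four integrals in \eqref{id} are bounded, in order, by $C$ times
\[
\E_N+\delta^2,\qquad \frac\eta\delta\sqrt{\E_N}=\beta\sqrt{\E_N},\qquad \delta\sqrt{\E_N}+\delta^2,\qquad (\delta+\sqrt\ve)\sqrt{\E_N}+\delta^2 .
\]
For the last one we have used $\|e^\phi-\rho\|_1\le C\delta$. Lemma \ref{lem:gr}, with $\alpha=C(\delta+\sqrt\ve)$, yields $\E_N(t)\le e^{Ct}(\beta+3\alpha)^2$. This is \eqref{estN}, since $\beta\delta=\eta$, $\alpha^2\le C\eta$, and $\beta\sqrt\ve\le\eta(\sqrt{\E_N(0)}+\sqrt2)$.
\end{proof}

\section{Well-Prepared Initial Data}\label{sec:data}
This section is not needed for the proofs above. We first exhibit data with small modulated energy, using a simpler variant of the construction in \cite[\S4]{BCY}.

\begin{lem}\label{lem:data}
Let $(\rho,u)|_{t=0}=(\rho_0,\nabla U_0)$, with $\rho_0$ and $U_0$ smooth. Take $\psi^{\rm in}:=\sqrt{\rho_0}\,e^{iU_0/\hbar}$ and, if $d=1$, $R^{\rm in}:=(|\psi^{\rm in}\rangle\langle\psi^{\rm in}|)^{\otimes N}$. Then
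\[
\E(0)\le e_0:=\frac{\hbar^2}2\|\nabla\sqrt{\rho_0}\|_2^2+\frac\ve2\|\nabla\log\rho_0\|_2^2,\qquad \E_N(0)\le e_0+\frac1{24\,\ve N}.
\]
\end{lem}

\begin{proof}
In both cases the kinetic part equals the first term of $e_0$. Test $-\ve\Delta V+m=\mu$, where $m=e^V$, with $f:=V-\log\rho_0$. Jensen's inequality gives $\int\rho_0f\le0$, so that
\[
\frac\ve2\int\big(|\nabla V|^2+|\nabla f|^2-|\nabla\log\rho_0|^2\big)+\int mf\le\int f\,\dd(\mu-\rho_0)\le\frac\ve2\|\nabla f\|_2^2+\frac1{2\ve}\|\mu-\rho_0\|_{\dot H^{-1}}^2 .
\]
For $\E$, take $\mu=\rho_0$. For $\E_N$, take $\mu=\mu_X$. The points $x_j$ are independent with law $\rho_0$, so $\langle\|\mu_X-\rho_0\|_{\dot H^{-1}}^2\rangle\le\frac1N\sum_{k\ne0}(2\pi k)^{-2}=\frac1{12N}$.
\end{proof}

The next lemma shows that an error term in $\hbar$ cannot be avoided.

\begin{lem}\label{lem:lower}
Suppose that $\rho(t,\cdot)$ is not constant. Then there is $c>0$, depending only on $\rho(t,\cdot)$, such that $\E(t)\ge c\hbar^2$ and $\E_N(t)\ge c\hbar^2$ for all $\ve,\hbar\in(0,1]$, all $N$, and all initial data.
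\end{lem}

\begin{proof}
Choose a smooth vector field $b$ with $\int\rho(t)\dv b=1$. By \eqref{coer} and \eqref{weak},
\[
1=\int(\rho-n)\dv b-\int b\cdot\nabla n\le C\Big(1+\frac1\hbar\Big)\sqrt{\E(t)} .
\]
The same argument applies to $\E_N$.
\end{proof}

\begin{rem}\rm
Take $\rho_0=1$ and $U_0=\cos(2\pi x_1)$ in Lemma \ref{lem:data}. Then $\E(0)=0$ and $\F(0)=\frac12\|\nabla U_0\|_2^2$. The local smooth solution of \eqref{Euler} satisfies $\partial_t\rho|_{t=0}=-\Delta U_0\not\equiv0$, so $\rho(t,\cdot)$ is not constant for small $t>0$. With $\ve=\hbar^6$, the estimate in \cite[Theorem 1.2]{BCY} would give $\E(t)\le e^{Ct}\hbar^3$. This contradicts Lemma \ref{lem:lower} as $\hbar\to0$. The same data, with $N$ large enough in terms of $\hbar$, contradict the estimate in \cite[Theorem 1.3]{BCY}.

The term is lost there in the bounds for $\mathcal T_3$ and $J_3$. With $\Pi=i\hbar\partial_x+u$ and $\vee$ the anticommutator, one has $\Pi\vee(\Pi\vee f)=4\Pi f\Pi-\hbar^2f''$, and those bounds account only for the first term. By Theorems \ref{thm:one} and \ref{thm:N}, the convergence statements of \cite{BCY} are correct.
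\end{rem}

\section{Well-Posedness Theory}\label{sec:wp}
The variational solution of the Poisson-Boltzmann equation is well known; see \cite{Bouchut,GPI}. We include the short argument.

\begin{lem}\label{lem:PB}
Let $\mu$ be a probability measure on $\T$, or a probability density in $L^2(\T^d)$ with $d\le3$. Then $-\ve\Delta V+e^V=\mu$ has a unique solution $V\in H^1\cap L^\infty$. In the second case, $\|V\|_{H^2}\le C_\ve\|\mu\|_2$.
\end{lem}

\begin{proof}
In both cases $\mu\in H^{-1}$. With $\bar v:=\int v$, the inequalities of Poincar\'e and Jensen show that the functional \eqref{A} satisfies
\[
\mathcal A_\mu(v)\le\bar v+1-e^{\bar v}+C\|\nabla v\|_2-\frac\ve2\|\nabla v\|_2^2 .
\]
A maximizing sequence is thus bounded in $H^1$, and by Fatou's lemma a weak limit point $V$ is a maximizer. It solves the equation against test functions in $H^1\cap L^\infty$. If $d=1$, then $V$ is bounded.

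If $\mu\in L^2$, testing with $e^{\min(V,k)}$ gives $\|e^{\min(V,k)}\|_2\le\|\mu\|_2$ for all $k$, as in \cite[\S5]{BCY}. Therefore $\ve\|\Delta V\|_2\le2\|\mu\|_2$, and $V\in H^2\subset C^0$. Since $\int e^V=1$, the function $V$ vanishes somewhere, and the bound follows. For uniqueness, test the difference of two equations with the difference of the solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
The map $P(v):=-\ve\Delta v+e^v$ is smooth and injective from real-valued $H^2$ to $L^2$, and its differential $-\ve\Delta+e^v$ is invertible. By the inverse function theorem and Lemma \ref{lem:PB}, $P^{-1}$ is smooth on an open subset of $L^2$ that contains all probability densities in $L^2$. As $H^2$ is an algebra, $G(\psi):=P^{-1}(|\psi|^2)\psi$ is locally Lipschitz on an open subset of $H^2$ that contains $\{\|\psi\|_2=1\}$.

Picard iteration in Duhamel's formula gives a unique maximal solution $\psi\in C_tH^2\cap C^1_tL^2$ on an interval $[0,T_*)$. The mass is conserved because $V$ is real. Since $|\psi|^2\in C^1_tL^2$, we have $V\in C^1_tH^2$. So Lemma \ref{lem:laws} applies on $[0,T_*)$, and the conservation of $\F$ bounds $\|\psi\|_{H^1}$. By Lemma \ref{lem:PB}, with constants depending on $\ve$, $\hbar$, and $\F(0)$,
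\[
\|G(\psi)\|_{H^2}\le C\|\psi\|_4^2\|\psi\|_{H^2}\le C\|\psi\|_{H^2}.
\]
If $T_*<\infty$, Gr\"onwall's inequality bounds $G(\psi)$ in $H^2$ on $[0,T_*)$. Duhamel's formula then shows that $\psi(t)$ has a limit in $H^2$ as $t\to T_*$, and the solution can be continued. Hence $T_*=\infty$.

Finally, $\ve\Delta V=e^V-|\psi|^2\in C_tH^2$, so $V\in C_tH^4$. As $H^4$ is an algebra, the linear Schr\"odinger equation with this potential preserves $H^4$. If $\psi^{\rm in}\in H^4$, we conclude that $\psi\in C_tH^4\cap C^1_tH^2$.
\end{proof}

\end{document}
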